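\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{Smooth Mabuchi geodesics and the lifespan of their quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  If a smooth geodesic in the space of Kähler metrics exists on
  $[-T,T]$, we prove that the Bergman geodesics issued from its
  quantized initial data converge to it on all of $[-T,T]$, with a
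  complete asymptotic expansion. This removes both the analyticity and
  the short time assumption from a theorem of Deleporte and Zelditch.

  We then show that this time range is optimal. On the Riemann sphere,
  there are smooth geodesic rays for which convergence stops exactly at
  the backward lifespan, which may be zero. This disproves a conjecture
  of Rubinstein and Zelditch. The conjecture also fails for
  real-analytic data.
\end{abstract}

\section{Setting and main results}

\subsection{The initial value problem}

Let $(M,J,\omega_0)$ be a compact Kähler manifold of complex dimension
$d$, and let
\[
  \mathcal{H}=\{\phi\in C^\infty(M,\R):\
  \omega_\phi:=\omega_0+i\partial\db\phi>0\}.
\]
The geodesics of the Mabuchi metric on $\mathcal{H}$ \cite{Ma,Se,Do}
issued from $0$ are the solutions of
\begin{equation}\label{eq:geod}
  \ddot\phi=|\partial\dot\phi|^2_t,\qquad \phi(0)=0,\qquad
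  \dot\phi(0)=f\in C^\infty(M,\R).
\end{equation}
Here, if $\omega_t:=\omega_{\phi(t)}=ig_{a\bar b}\,\dd z^a\wedge \dd\bar z^b$,
we write $|\partial v|_t^2=g^{a\bar b}v_av_{\bar b}$ and
$\Delta_tv=g^{a\bar b}v_{a\bar b}$. Viewing $t$ as the real part of a
complex variable turns \eqref{eq:geod} into a Cauchy problem for the
homogeneous complex Monge--Ampère equation (HCMA), which makes sense for
bounded plurisubharmonic potentials.

Smooth solutions of \eqref{eq:geod} are unique, but need not exist
\cite{RZ3}. The \emph{forward lifespan} $T_+$ and the \emph{backward
lifespan} $T_-$ are the suprema of the $T\geq0$ such that there is a
smooth solution with values in $\mathcal H$ on $[0,T]$ and on $[-T,0]$,
respectively. If both are positive, the solution is smooth on
$(-T_-,T_+)$, since the equation determines its Taylor series at $t=0$.

\subsection{Bergman geodesics}

From now on $-i\omega_0$ is the curvature of a Hermitian holomorphic
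line bundle $(L,h_0)$. With $h_\phi=h_0e^{-\phi}$, let $\Hilb_k(\phi)$ be
the scalar product $\int_M(u,v)_{h_\phi^k}\,\omega_\phi^d$ on
$H^0(M,L^k)$. Let $T_k^\phi(g)$ be the Berezin--Toeplitz operator:
multiplication by $g$, followed by the orthogonal projection onto
$H^0(M,L^k)$ for this $L^2$ structure. Along a path $\phi(t)$ we write
$\langle\cdot,\cdot\rangle_t$, $\|\cdot\|_t$ and $T_k^t$. In the other
direction, a scalar product $H$ with orthonormal basis $(s_j)$ defines,
for large $k$, the potential
\[
  \FS_k(H)=\frac1k\log\Big(k^{-d}\sum_j|s_j|^2_{h_0^k}\Big)\in\mathcal H.
\]

The scalar products on $H^0(M,L^k)$ form a symmetric space
$\mathcal{B}_k$, whose geodesics exist for all times. We quantize the
data of \eqref{eq:geod} by
\begin{equation}\label{eq:Ak}
  A_k=T_k^0(kf-\sigma\Delta_0f),\qquad
  \gamma_k(t)=\langle e^{-tA_k}\cdot,\cdot\rangle_0,\qquad
  \phi_k(t)=\FS_k(\gamma_k(t)),
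\end{equation}
where $\sigma\in\{0,1\}$. The choice $\sigma=0$ is that of Rubinstein
and Zelditch \cite{RZ1}. The choice $\sigma=1$ is that of Deleporte and
Zelditch \cite{DZ}, and gives $\dot\gamma_k(0)=\dd\Hilb_k(f)$. All our
results hold for both.

The \emph{quantum potential} of \cite{RZ1} is the plurisubharmonic
function
\[
  \phi_\infty=\lim_{l\to\infty}\Big(\sup_{k\geq l}\phi_k\Big)^*,
\]
where $*$ is the upper semicontinuous regularisation. It is convex and
Lipschitz in $t$. The \emph{quantum lifespan} $T^Q$ is the supremum of
the $T\geq 0$ such that $\phi_\infty$ solves the Cauchy problem for the
HCMA on $[0,T]$. Rubinstein and Zelditch conjectured in \cite{RZ1} that
$\phi_\infty$ is a solution for as long as a solution exists; in
particular, that $T^Q\geq T_+$.

Two cases of convergence were known. For torus-invariant data it holds
up to $T_+$ \cite{RZ1}. For real-analytic $\omega_0$ and $f$, it holds
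with rate $k^{-1}$ for the Mabuchi distance, on a small time interval
\cite[Theorem 1]{DZ}. Much more is known when both endpoints are
prescribed \cite{PS,Be,CS,Fi}. Those results do not apply here, because
the geodesic flow of $\mathcal B_k$ can amplify an error in the initial
velocity by a factor $e^{ck}$.

Our first result needs neither analyticity nor a small time.

\begin{theorem}\label{thm:conv}
  Let $\phi:[-T,T]\to\mathcal H$ be a smooth solution of
  \eqref{eq:geod}. There are smooth real functions $q_j,a_j$ on
  $[-T,T]\times M$, with $q_0>0$, such that for all $N\geq1$, $m\geq0$,
  large $k$, $|t|\leq T$ and $u\in H^0(M,L^k)$,
  \begin{gather}
    C^{-1}\Hilb_k(\phi(t))\leq\gamma_k(t)\leq C\,\Hilb_k(\phi(t)),
    \label{eq:equiv}\\
    \Big|\gamma_k(t)(u,u)-\sum_{j=0}^{N-1}k^{-j}\langle q_j(t)u,u\rangle_t\Big|
    \leq C_Nk^{-N}\|u\|_t^2,\label{eq:expgamma}\\
    \Big\|\phi_k(t)-\phi(t)-\sum_{j=1}^{N-1}k^{-j}a_j(t)\Big\|_{C^m(M)}
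    \leq C_{N,m}k^{-N}.\label{eq:expphi}
  \end{gather}
  In particular, $T^Q\geq\min(T_+,T_-)$.
\end{theorem}

Since $\dim H^0(M,L^k)=O(k^d)$, and the Mabuchi distance is bounded by a
multiple of the uniform distance, \eqref{eq:equiv} and \eqref{eq:expphi}
give the two estimates of \cite[Theorem 1]{DZ},
\[
  \dist_{\mathcal B_k}\big(\Hilb_k(\phi(t)),\gamma_k(t)\big)\leq Ck^{d/2},
  \qquad \dist_{\mathcal H}\big(\phi(t),\phi_k(t)\big)\leq Ck^{-1},
\]
on the whole of $[-T,T]$.

\subsection{Failure of the conjecture}

Theorem \ref{thm:conv} uses the past of the geodesic to control its
future. This cannot be avoided.

\begin{theorem}\label{thm:smooth}
  For every $\tau\geq0$ there are smooth data $(\omega_0,f)$ on
  $\C\mathbb P^1$, with $f$ non-constant, such that \eqref{eq:geod} has
  a smooth solution $\phi$ on $[-\tau,+\infty)$ and
  \begin{equation}\label{eq:formula}
    \phi_\infty(t)=
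    \begin{cases}
      \phi(t)&\text{if }0\leq t\leq\tau,\\
      \phi(\tau)+(t-\tau)\max f&\text{if }t\geq\tau.
    \end{cases}
  \end{equation}
  For these data $T_+=+\infty$ and $T^Q=T_-=\tau$.
\end{theorem}

The last sentence follows from \eqref{eq:formula} and Theorem
\ref{thm:conv}. Indeed, if $\tau=0$ then $\phi_\infty=t\max f$ has the
wrong initial velocity. If $\tau>0$, the slope of the Monge--Ampère
energy of $\phi_\infty(t)$ jumps at $t=\tau$ from $\int f\omega_0$ to
$\max f\int\omega_0$, whereas this energy is affine along solutions of
the HCMA. Formula \eqref{eq:formula} is in fact generic in the family of
rays that we construct.

Analyticity does not save the conjecture.

\begin{theorem}\label{thm:analytic}
  For every $\varepsilon>0$ and $\sigma\in\{0,1\}$ there are
  real-analytic data $(\omega_0,f)$ on $\C\mathbb P^1$ such that
  \eqref{eq:geod} has a smooth solution $\phi$ on $[-1,+\infty)$, while
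  $\phi_\infty(1+\varepsilon)\neq\phi(1+\varepsilon)$ and
  $T^Q\leq1+\varepsilon$.
\end{theorem}

\subsection{Techniques and perspectives}

We use the picture of Semmes and Donaldson \cite{Se,Do}, in which the
symplectic form is fixed and the complex structure $J_t$ moves.
Holomorphic sections are then transported by the Kostant--Souriau
operator of $f$, in imaginary time. This transport appears, in symmetric
situations, in the work of Kirwin, Mourão and Nunes \cite{KMN} and of
Leung and Wang \cite{LW}. Our main observation is that it leaves
invariant the $L^2$ pairing between times $t$ and $-t$. The pairing
between two Kähler quantizations of one symplectic manifold is known to
be elliptic \cite{BG,Ch07,Io}. It follows that $k^{-1}A_k$, although
defined at time $0$, is still a Toeplitz operator at time $t$. Grönwall's
lemma then applies, and no exponentially precise parametrix is needed.

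The counterexamples are rays generated by a circle action which does not
preserve the complex structure; on $\C\mathbb P^1$, related rays were
obtained from the Hele-Shaw flow in \cite{RWN}. We complexify the
parameters and use the maximum principle to reduce matters to a single
Taylor coefficient at the round metric. The failure is caused by slowly
decaying tails of eigenvectors. Slow off-diagonal decay of Bergman
kernels for non-analytic metrics, a related phenomenon, was found by
Christ \cite{Chr}.

We do not extend the exponentially precise description of kernels in
\cite[Theorem 2]{DZ}. We also leave open whether one can take
$\varepsilon=0$ in the bound on $T^Q$ in Theorem \ref{thm:analytic}.
Remark \ref{rem:repair} gives a different quantization, which does work
up to time $T_+$.

Section \ref{sec:toeplitz} contains the semiclassical input, and Section
\ref{sec:conv} the proof of Theorem \ref{thm:conv}. Section
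\ref{sec:rays} constructs the rays, and Section \ref{sec:failure} proves
Theorems \ref{thm:smooth} and \ref{thm:analytic}.

\section{Berezin--Toeplitz operators and pairs of complex structures}
\label{sec:toeplitz}

Fix $(M,\omega_0)$ and the Hermitian bundle $L$ with its connection
$\nabla$. Scalar products without an index are those of $L^2(M,L^k)$ for
$h_0$ and $\omega_0^d$, and are linear in the first variable. For an
integrable complex structure $J$ compatible with $\omega_0$, let $\Q(J)$
be the space of sections of $L^k$ annihilated by $\nabla^{0,1}$, let
$\Pi_J$ be the orthogonal projector onto it, and let
$T_k(g)=\Pi_Jg\Pi_J$.

A \emph{Toeplitz operator} is a sequence of endomorphisms of $\Q(J)$ with
an expansion $\sum_{j\geq0}k^{-j}T_k(g_j)$ in operator norm, where the
$g_j$ are smooth and complex-valued. Its principal symbol is $g_0$. We
use the following standard facts \cite{BG,Ch03,MM}. They hold uniformly,
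with smooth dependence of the coefficients, in smooth compact families.
\begin{itemize}
\item One has $T_k(u)T_k(v)\sim\sum_jk^{-j}T_k(C_j(u,v))$, where the $C_j$
  are bidifferential operators, $C_0(u,v)=uv$ and
  $C_1(u,v)=-g^{a\bar b}u_av_{\bar b}$. If $g_0$ does not vanish, the
  operator is invertible for large $k$ and its inverse is a Toeplitz
  operator.
\item The Toeplitz operators, including $\Pi_J$, are exactly the
  endomorphisms of $\Q(J)$ whose kernel has the form
  $k^dE_J^k\sum_jk^{-j}b_j+O(k^{-\infty})$ in $C^\infty(M\times M)$.
  Here $E_J$ is a section of $L\boxtimes\overline L$ with $E_J=1$ and
  $\nabla E_J=0$ on the diagonal, and
  $|E_J(x,y)|\leq1-c\dist(x,y)^2$. The section $E_J$ and the functions
  $b_j$ are holomorphic for $(J,-J)$ to infinite order along the
  diagonal. Moreover $b_0(x,x)=c_dg_0(x)$ with $c_d>0$.
\end{itemize}

The next statement belongs to the calculus of \cite{BG}; see
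\cite[Sections 3 and 4]{Ch07} and, for families, \cite[Section 3]{Io}.
We recall the argument.

\begin{prop}\label{prop:pair}
  Let $J,J'$ be compatible integrable complex structures. There is a
  smooth function $\chi>0$ such that, for every $g\in C^\infty(M,\C)$,
  $\Pi_J\Pi_{J'}g\Pi_J$ is a Toeplitz operator on $\Q(J)$ with principal
  symbol $\chi g$. This holds uniformly and smoothly in compact families.
\end{prop}

\begin{proof}
  The kernel at $(x,x')$ is an integral over $(y,z)\in M^2$ whose
  exponential factor is $(E_J(x,y)E_{J'}(y,z)E_J(z,x'))^k$. It is
  $O(k^{-\infty})$ away from the diagonal. For $x=x'$, the product in
  brackets has modulus one only at $y=z=x$. This is a critical point with
  critical value $1$, and a non-degenerate maximum of the modulus.
  Complex stationary phase therefore gives a kernel
  $k^dF^k\sum_j k^{-j}b_j+O(k^{-\infty})$, with $F(x,x)=1$ and
  $b_0(x,x)=c_d\chi(x)g(x)$. The function $\chi$ is a non-zero multiple
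  of the inverse square root of the Hessian determinant, so it does not
  vanish. The integrand is holomorphic in $(x,\overline{x'})$ to infinite
  order, hence so are $F$ and the $b_j$ (see \cite[Section 4]{Ch07}).
  Thus $F-E_J$ is flat along the diagonal, and the operator is a Toeplitz
  operator. Finally $\chi>0$ because $\Pi_J\Pi_{J'}\Pi_J\geq0$.
\end{proof}

We also need Tuynman's integration by parts \cite{Tu}, for two complex
structures. The Hermitian form $-i\omega_0(Z,\bar Z)$ is positive on
$T^{1,0}_{J'}$ and negative on $T^{0,1}_J$. Hence every vector field
splits uniquely as $X=X'+X''$ with $X'\in T^{1,0}_{J'}$ and
$X''\in T^{0,1}_J$. For $u\in\Q(J)$ and $v\in\Q(J')$ we have
$\nabla_{X''}u=0$ and $\nabla_{\overline{X'}}v=0$, so
$(\nabla_Xu,v)=X'(u,v)$ pointwise. Therefore
\begin{equation}\label{eq:tuynman}
  \langle\nabla_Xu,v\rangle=-\langle(\operatorname{div}X')u,v\rangle .
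\end{equation}

Let now $X$ be the Hamiltonian vector field of $f$, defined by
$\iota_X\omega_0=\dd f$. Then $iX=V-\bar V$, where
$V=g^{a\bar b}f_{\bar b}\partial_a$ is the $(1,0)$-gradient of $f$. Set
\[
  P=kf+i\nabla_X,\qquad R=kf+\sigma i\nabla_X.
\]
The operator $P$ is the Kostant--Souriau operator. Both are symmetric,
and they commute because $Xf=0$. Since $\operatorname{div}V=\Delta_0f$,
formula \eqref{eq:tuynman} with $J'=J$ gives
\begin{equation}\label{eq:AR}
  A_k=\Pi_JR\,\Pi_J .
\end{equation}

\section{Convergence on the two-sided lifespan}\label{sec:conv}

\subsection{Transport of holomorphic sections}

Let $\phi$ be a smooth solution of \eqref{eq:geod} on an interval $I\ni0$.
Let $V_t$ be the $(1,0)$-gradient of $\dot\phi(t)$ for $\omega_t$, and
$Y_t=\frac12(V_t+\bar V_t)$. Let $\kappa_t$ be the flow of $-Y_t$, and
$J_t=\kappa_t^*J$.

\begin{prop}\label{prop:U}
  One has $\kappa_t^*\omega_t=\omega_0$ and $\dot\phi(t)\circ\kappa_t=f$.
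  The maps $\kappa_t$ lift to isomorphisms from $(L,h_0)$ to
  $(L,h_{\phi(t)})$ which preserve the metrics and the Chern connections.
  The pull-back $U_t$ by this lift is unitary from
  $(H^0(M,L^k),\Hilb_k(\phi(t)))$ onto $\Q(J_t)$, and
  \begin{equation}\label{eq:heat}
    \partial_tU_tu=-\tfrac12PU_tu,\qquad U_0u=u,\qquad u\in H^0(M,L^k).
  \end{equation}
\end{prop}

\begin{proof}
  Pull $L$ back to $I\times M$, with the metric $h_{\phi(t)}$. Extend the
  Chern connections $\nabla^t$ of the slices to a unitary connection by
  setting $\nabla_{\partial_t}=\partial_t-\frac12\dot\phi$. Its curvature is
  \[
    -i\omega_t+\tfrac12\dd t\wedge\alpha,\qquad
    \alpha=\db\dot\phi-\partial\dot\phi.
  \]
  Since $\iota_{Y_t}\omega_t=\frac i2\alpha$ and $\alpha(Y_t)=0$, the field
  $\partial_t-Y_t$ lies in the kernel of the curvature. Parallel transport
  along it therefore preserves the connection. This gives the lift, and
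  also $\kappa_t^*\omega_t=\omega_0$. Equation \eqref{eq:geod} reads
  $(\partial_t-Y_t)\dot\phi=0$, whence $\dot\phi(t)\circ\kappa_t=f$.

  If $u$ is holomorphic, then $\nabla^t_{\bar V_t}u=0$, so
  \[
    \partial_tU_tu=U_t\big(\nabla_{\partial_t-Y_t}u\big)
    =-\tfrac12U_t\big(k\dot\phi\,u+\nabla^t_{V_t-\bar V_t}u\big).
  \]
  The operator in brackets is the Kostant--Souriau operator of
  $(\omega_t,\dot\phi(t),\nabla^t)$, which $U_t$ conjugates to $P$.
\end{proof}

\begin{rem}\label{rem:repair}
  The operator $P$ is essentially self-adjoint. Applying its spectral
  projectors to \eqref{eq:heat} shows that $U_tu=e^{-tP/2}u$. Hence
  \[
    \Hilb_k(\phi(t))(u,u)=\|e^{-tP/2}u\|^2\qquad(0\leq t<T_+).
  \]
  The right-hand side involves only the Cauchy data, and its image by
  $\FS_k$ tends to $\phi(t)$. So the conjecture becomes true for smooth
  solutions if one exponentiates $P$ before projecting. For $\sigma=1$,
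  \eqref{eq:Ak} performs these operations in the opposite order.
\end{rem}

We now take $I=[-T,T]$. The following is the key step.

\begin{prop}\label{prop:key}
  For $|t|\leq T$, the operator $k^{-1}A_k$ is a Toeplitz operator for the
  metric $\phi(t)$, with principal symbol $\dot\phi(t)$. That is, there
  are $\beta_j\in C^\infty([-T,T]\times M,\C)$ such that
  \[
    A_k\sim kT_k^t(\dot\phi(t))+\sum_{j\geq0}k^{-j}T_k^t(\beta_j(t))
  \]
  in the operator norm of $\Hilb_k(\phi(t))$, uniformly in $t$.
\end{prop}

\begin{proof}
  Let $u,v\in H^0(M,L^k)$. Since $P$ is symmetric and commutes with $R$,
  \eqref{eq:heat} shows that
  \[
    \langle U_tu,U_{-t}v\rangle\qquad\text{and}\qquad
    \langle RU_tu,U_{-t}v\rangle
  \]
  do not depend on $t$. Together with \eqref{eq:AR}, this gives
  \[
    \langle U_tA_ku,U_{-t}v\rangle=\langle A_ku,v\rangle
    =\langle Ru,v\rangle=\langle RU_tu,U_{-t}v\rangle
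    =\langle(kf+g_t)U_tu,U_{-t}v\rangle .
  \]
  The last equality is \eqref{eq:tuynman} for the pair $(J_t,J_{-t})$, and
  $g_t$ is smooth and independent of $k$. As $U_{-t}$ is onto
  $\Q(J_{-t})$, we obtain on $\Q(J_t)$
  \[
    \big(\Pi_{J_t}\Pi_{J_{-t}}\Pi_{J_t}\big)\,U_tA_kU_t^{-1}
    =\Pi_{J_t}\Pi_{J_{-t}}(kf+g_t)\Pi_{J_t}.
  \]
  By Proposition \ref{prop:pair}, the first factor has a Toeplitz inverse
  with principal symbol $\chi^{-1}$. Hence $k^{-1}U_tA_kU_t^{-1}$ is a
  Toeplitz operator on $\Q(J_t)$ with principal symbol $f$. Conjugating
  back by $U_t$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

Fix $u\in H^0(M,L^k)$ and let $w=w(t)=e^{tA_k/2}u$, so that
$\gamma_k(t)(w,w)=\|u\|_0^2$. For a smooth real function $q$ on
$[-T,T]\times M$,
\[
  \frac{\dd}{\dd t}\langle qw,w\rangle_t
  =\big\langle(\dot q-kq\dot\phi+q\Delta_t\dot\phi)w,w\big\rangle_t
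  +\re\big\langle T_k^t(q)A_kw,w\big\rangle_t .
\]
We insert Proposition \ref{prop:key} and the product expansion. The terms
of order $k$ cancel, and $\re C_1(q,\dot\phi)=-Y_tq$. For every $N\geq0$
we get
\begin{equation}\label{eq:ode}
  \frac{\dd}{\dd t}\langle qw,w\rangle_t
  =\sum_{j=0}^{N-1}k^{-j}\langle(\mathcal D_jq)w,w\rangle_t
  +O(k^{-N})\|w\|_t^2 .
\end{equation}
Here the $\mathcal D_j$ are real differential operators, and
\[
  \mathcal D_0=\partial_t-Y_t+\Delta_t\dot\phi+\re\beta_0 .
\]

Taking $q=1$ and $N=0$, Grönwall's lemma gives
$C^{-1}\|u\|_0^2\leq\|w(t)\|_t^2\leq C\|u\|_0^2$. This is
\eqref{eq:equiv}.

Since $\partial_t-Y_t$ is a real vector field transverse to $\{t=0\}$, we
can solve successively
\[
  \mathcal D_0q_0=0,\quad q_0(0)=1;\qquad
  \mathcal D_0q_j=-\sum_{l=1}^j\mathcal D_lq_{j-l},\quad q_j(0)=0,
\]
and $q_0>0$. With $q=\sum_{j<N}k^{-j}q_j$, \eqref{eq:ode} and
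\eqref{eq:equiv} give $\frac{\dd}{\dd t}\langle qw,w\rangle_t=O(k^{-N})\|u\|_0^2$.
Integrating from $0$ to $t$ proves \eqref{eq:expgamma}.

Thus $\gamma_k(t)=\langle\Theta\,\cdot,\cdot\rangle_t$, where $\Theta$ is a
Toeplitz operator for $\phi(t)$ with principal symbol $q_0(t)>0$. By the
definition of $\FS_k$,
\[
  \phi_k(t,x)=\phi(t,x)+\tfrac1k\log\big(k^{-d}\Theta^{-1}(x,x)\big).
\]
The diagonal of the kernel of $k^{-d}\Theta^{-1}$ has an expansion in
$C^\infty(M)$ with leading term $c_d/q_0$. This proves \eqref{eq:expphi}.
\qed

\section{Geodesic rays on the sphere}\label{sec:rays}

\subsection{Beltrami differentials with positive weights}

In the rest of the article $M=S^2=\C\cup\{\infty\}$, with $z=re^{i\theta}$,
\[
  \omega_0=i\rho\,\dd z\wedge\dd\bar z=\dd f\wedge\dd\theta,\qquad
  \rho=(1+|z|^2)^{-2},\qquad f=\frac{|z|^2}{1+|z|^2}\in[0,1],
\]
and $L=\mathcal O(1)$. Sections of $L^k$ are functions $s(z)$ with
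pointwise squared norm $|s|^2(1+|z|^2)^{-k}$, and
\[
  \nabla_{\bar z}=\partial_{\bar z},\qquad
  \nabla_z=\partial_z-\frac{k\bar z}{1+|z|^2},\qquad
  iX=z\partial_z-\bar z\partial_{\bar z},\qquad P=-i\partial_\theta.
\]
These objects stay fixed; only the complex structure will vary.

A Beltrami differential $\mu=\mu(z)\,\dd\bar z\otimes\partial_z$ with
$\|\mu\|_\infty<1$ defines a compatible complex structure $J_\mu$, whose
$(0,1)$-vectors are the multiples of $\partial_{\bar z}-\mu\partial_z$. By
uniformisation, $(S^2,J_\mu)$ is biholomorphic to $\C\mathbb P^1$. We
write $\Q_\mu=\Q(J_\mu)=\ker(\partial_{\bar z}-\mu\nabla_z)$, and $\Pi_\mu$
for its projector. The space $\Q_0$ has the orthonormal basis
$e_j=c_jz^j$, $0\leq j\leq k$, $c_j>0$, whose pointwise norms are
\begin{equation}\label{eq:ej}
  |e_j|^2=\frac{k+1}{2\pi}\binom kjf^j(1-f)^{k-j}.
\end{equation}
The operator $\hat R=\Pi_0R\,\Pi_0$ is diagonal in this basis. Its
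eigenvalues are $\lambda_j=j$ if $\sigma=1$, and
$\lambda_j=k(j+1)/(k+2)$ if $\sigma=0$. For $k\geq2$ they are
$\frac12$-separated, and $|\lambda_j-j|\leq1$.

A section has \emph{weight} $m$ if $Ps=ms$. A Beltrami differential has
weight $m$ if $\mu(e^{i\theta}z)=e^{i(m+2)\theta}\mu(z)$. Let $\mathcal X$ be
the Fréchet space of smooth Beltrami differentials
$\mu=\sum_{m\geq1}\mu_m$ whose Fourier components all have positive
weight. For $\mu\in\mathcal X$ and $t\geq0$ set
\[
  \mu^t=\sum_{m\geq1}e^{-tm/2}\mu_m .
\]
This is smooth on $[0,\infty)\times S^2$. For $t>0$ it is an average of
rotations of $\mu$ against the Poisson kernel, so
$\|\mu^t\|_\infty\leq\|\mu\|_\infty$.

\begin{prop}\label{prop:rays}
  Let $\mu\in\mathcal X$ with $\|\mu\|_\infty<1$, and let $\tau\geq0$. For
  the data $(J_{\mu^\tau},\omega_0,f)$, equation \eqref{eq:geod} has a
  smooth solution on $[-\tau,+\infty)$.
\end{prop}

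\begin{proof}
  For $t\geq-\tau$ let $J(t)=J_{\mu^{\tau+t}}$ and
  $Z_t=\partial_{\bar z}-\mu^{\tau+t}\partial_z$. From the definition of
  weights, $[iX,Z_t]=Z_t-2\dot Z_t$. Let $W_t$ be the $(1,0)$-gradient of
  $f$ for $(J(t),\omega_0)$. Then $\re W_t=\frac i2X+\overline{W_t}$, and
  $\overline{W_t}$ is a multiple of $Z_t$. Hence $\dot Z_t+[\re W_t,Z_t]$ is
  a multiple of $Z_t$. This means that the flow $G_t$ of $\re W_t$
  satisfies $G_t^*J(t)=J(0)$.

  By Cartan's formula,
  $\frac{\dd}{\dd t}G_t^*\omega_0=i\partial\db(f\circ G_t)$, with
  $\partial,\db$ taken for $J(0)$. So $\phi(t)=\int_0^tf\circ G_s\,\dd s$
  satisfies $\omega_{\phi(t)}=G_t^*\omega_0>0$, and
  $\ddot\phi=((\re W_t)f)\circ G_t=|\partial\dot\phi|^2_t$.
\end{proof}

\subsection{Holomorphic dependence on the complex structure}

Let $\|s\|_*^2=\|s\|^2+k^{-1}\|\nabla s\|^2$, with the round metric on forms.
For the standard complex structure, $\db$ is onto. Let $\db^{-1}$ be its
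right inverse with values in $\Q_0^\perp$. The Bochner--Kodaira identities
give
\[
  \|\db^{-1}\alpha\|_*\leq Ck^{-1/2}\|\alpha\|,\qquad
  \|s\|_*\leq C\|s\|\quad(s\in\Q_0).
\]
Thus $K_\mu=\db^{-1}\mu\nabla^{1,0}$ has norm at most $C\|\mu\|_\infty$ for
$\|\cdot\|_*$, uniformly in $k$. A section $s$ lies in $\Q_\mu$ if and only
if $(1-K_\mu)s=\Pi_0s$. So, for $\|\mu\|_\infty$ small,
\[
  S_\mu=(1-K_\mu)^{-1}|_{\Q_0}:\Q_0\to\Q_\mu
\]
is an isomorphism with inverse $\Pi_0$. It is holomorphic in $\mu$, and
$\|S_\mu s-s\|_*\leq C\|\mu\|_\infty\|s\|$. Fix $r_0\in(0,1)$ with
$Cr_0\leq\frac1{10}$ in these estimates, and let
\[
  \mathcal U=\{\mu\in\mathcal X:\|\mu\|_\infty<r_0\}.
\]

If $\mu$ has weight $m$, then $K_\mu$ raises weights by $m$. Hence, for
$\mu\in\mathcal U$, elements of $\Q_\mu$ have only non-negative weights, and
\begin{equation}\label{eq:intertwine}
  e^{-tP/2}S_\mu=S_{\mu^t}e^{-tP/2}\qquad(t\geq0).
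\end{equation}

For $\mu,\nu\in\mathcal U$, the operator $S_\mu(S_\nu^*S_\mu)^{-1}S_\nu^*$ is
the projector onto $\Q_\mu$ along $\Q_\nu^\perp$. It is bounded on $L^2$
uniformly in $k,\mu,\nu$. Define $A_{\mu,\nu}:\Q_\mu\to\Q_\mu$ by
\[
  A_{\mu,\nu}s-Rs\perp\Q_\nu .
\]
By \eqref{eq:AR}, $A_{\mu,\mu}$ is the operator $A_k$ of the data
$(J_\mu,\omega_0,f)$. The conjugate operator on $\Q_0$,
\begin{equation}\label{eq:a}
  a(\mu,\nu)=S_\mu^{-1}A_{\mu,\nu}S_\mu=(S_\nu^*S_\mu)^{-1}S_\nu^*RS_\mu,
\end{equation}
is holomorphic in $(\mu,\bar\nu)$.

\begin{lem}\label{lem:est}
  The following hold for $\mu,\nu\in\mathcal U$, with constants
  independent of $k\geq2$, $\mu$, $\nu$.
  \begin{enumerate}
  \item If $t\geq\tau\geq0$, then
    $\|e^{-\tau P/2}e^{tA_{\mu^\tau,\nu^\tau}/2}\|\leq e^{(t-\tau)k/2+Ct\sqrt k}$
    on $\Q_{\mu^\tau}$.
  \item There is $r_1>0$ such that, on
    $\{\|\mu\|_\infty,\|\nu\|_\infty<r_1/k\}$ and for each $j$, the operator
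    $a(\mu,\nu)$ has a simple eigenvalue $\lambda$ and an eigenvector $v$,
    both holomorphic in $(\mu,\bar\nu)$, with $|\lambda-\lambda_j|\leq\frac14$,
    $\langle v,e_j\rangle=1$ and $\|v\|\leq2$.
  \end{enumerate}
\end{lem}

\begin{proof}
  1. Let $s\in\Q_\mu$. Since $\|s\|_*\leq C\|s\|$, both $(P-kf)s$ and
  $(R-kf)s$ have norm at most $C\sqrt k\|s\|$. Moreover
  \[
    fs-(1-K_\mu)^{-1}\db^{-1}\big((\db f-\mu\,\partial f)s\big)\in\Q_\mu,
  \]
  so $fs$ is within $Ck^{-1/2}\|s\|$ of $\Q_\mu$. As the oblique projector is
  bounded,
  \begin{equation}\label{eq:sqrt}
    \|(A_{\mu,\nu}-kf)s\|+\|(P-kf)s\|\leq C\sqrt k\,\|s\| .
  \end{equation}
  Write $A=A_{\mu^\tau,\nu^\tau}$. As $f\leq1$, we get
  $\|e^{(t-\tau)A/2}\|\leq e^{(t-\tau)(k+C\sqrt k)/2}$. It remains to treat
  $t=\tau$.

  Let $0\leq\ell\leq\tau$. By \eqref{eq:intertwine}, $e^{-\ell P/2}$ maps
  $\Q_{\mu^\tau}$ to $\Q_{\mu^{\tau+\ell}}$ and $\Q_{\nu^{\tau-\ell}}$ to
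  $\Q_{\nu^\tau}$. It is symmetric and commutes with $R$. Therefore
  \[
    e^{-\ell P/2}A=A_{\mu^{\tau+\ell},\nu^{\tau-\ell}}\,e^{-\ell P/2}.
  \]
  So $w(\ell)=e^{-\ell P/2}e^{\ell A/2}s$ solves
  $\dot w=\frac12(A_{\mu^{\tau+\ell},\nu^{\tau-\ell}}-P)w$. By \eqref{eq:sqrt},
  $\|\dot w\|\leq C\sqrt k\|w\|$, and Grönwall's lemma concludes.

  2. By \eqref{eq:a}, $\|a(\mu,\nu)-\hat R\|\leq Ck(\|\mu\|_\infty+\|\nu\|_\infty)$.
  The eigenvalues of the self-adjoint operator $\hat R$ are
  $\frac12$-separated. Apply to $e_j$ the Riesz projector of the circle
  $|\lambda-\lambda_j|=\frac14$, and normalise.
\end{proof}

\subsection{Hamiltonian deformations}

For $h\in C^\infty(S^2,\C)$ define a Beltrami differential and a
differential operator by
\[
  \mu_h=\partial_{\bar z}(\rho^{-1}h_{\bar z}),\qquad
  B_h=kh+\rho^{-1}h_{\bar z}\nabla_z .
\]
For $s\in\Q_0$ one has $\partial_{\bar z}\nabla_zs=-k\rho s$, and therefore
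\begin{equation}\label{eq:Bh}
  \partial_{\bar z}B_hs=\mu_h\nabla_zs,\qquad K_{\mu_h}s=(1-\Pi_0)B_hs .
\end{equation}

Suppose that $h=\beta(f)e^{in\theta}$ with $\beta\in C_c^\infty((0,1),\R)$ and
$n\geq1$. Then $\mu_h$ has weight $n$. Let $l'=l+n$ and let $g$ be a real
smooth function of $f$. Integrating by parts in $\bar z$, and using
$\nabla_ze_l=(l-kf)e_l/z$ and $\rho|z|^2=f(1-f)$, we find
\begin{equation}\label{eq:matrix}
  \langle B_he_l,ge_{l'}\rangle=2\pi\int_0^1\beta\,
  \Big[g\cdot\Big(2k+\frac{(kf-l)(l'-kf)}{f(1-f)}\Big)+g'\cdot(kf-l)\Big]
  |e_l|\,|e_{l'}|\,\dd f .
\end{equation}

\section{No convergence past the backward lifespan}\label{sec:failure}

\subsection{Smooth data}

Fix $t>\tau\geq0$ and a non-empty open set $O\subset S^2$. For
$\mu,\nu\in\mathcal U$ consider
\[
  F_k(\mu,\nu)=\mathbf 1_O\,e^{-\tau P/2}S_{\mu^\tau}
  e^{ta(\mu^\tau,\nu^\tau)/2}:\Q_0\to L^2(M,L^k).
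\]
This operator is holomorphic in $(\mu,\bar\nu)$. By Lemma \ref{lem:est},
\begin{equation}\label{eq:apriori}
  \|F_k\|\leq e^{(t-\tau)k/2+O(\sqrt k)}\qquad\text{uniformly on }\mathcal U^2.
\end{equation}
We first show that this exponent cannot be lowered near the round metric.

\begin{prop}\label{prop:lower}
  There are no $\delta>0$ and neighbourhood $\mathcal W$ of $0$ in
  $\mathcal U$ such that $\|F_k\|\leq e^{(t-\tau-\delta)k/2}$ on $\mathcal W^2$
  for all large $k$.
\end{prop}

\begin{proof}
  Suppose that $\delta$ and $\mathcal W$ exist. We shall connect the top of
  the spectrum to $O$ by a chain of short jumps.

  \emph{Step 1: the deformation.} Fix a large integer $q$, and $i_0$ with
  $1\leq i_0<q$ such that $O$ meets the circle $\{f=i_0/q\}$. Let
  $I=\{i_0+1,\dots,q\}$. Let $k\to\infty$ among the multiples of $2q$, and
  put $m=k/q$. Set
  \[
    \xi_i=\frac{i-1/2}{q}\quad(i\in I),\qquad \xi_0=1-\frac1{4q}.
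  \]
  With a fixed non-zero $\beta\geq0$ in $C_c^\infty((-1,1))$, define
  \[
    h_i=\beta(k(f-\xi_i))e^{im\theta}\quad(i\in I),\qquad
    h_0=\beta(k(f-\xi_0))e^{im\theta/2}.
  \]
  (In these exponentials $i=\sqrt{-1}$, so $h_i$ has weight $m$ for every
  index in $I$, and $h_0$ has weight $m/2$.) For large $k$ these functions
  have disjoint supports. Write $B_i=B_{h_i}$. Choose $\mu,\nu$ such that
  \[
    \mu^\tau=\epsilon_0\,\mu_{h_0},\qquad
    \nu^\tau=\sum_{i\in I}\bar\epsilon_i\,\mu_{h_i}.
  \]
  When $\sigma=0$ we omit the variable $\epsilon_0$, that is, we set it to
  $0$. Each $C^r$ norm of the $\mu_{h_i}$ is polynomial in $k$. So there is
  $p$ such that, on the polydisc $|\epsilon_i|\leq k^{-p}e^{-\tau m/2}$, we
  have $\mu,\nu\in\mathcal W$ and $\|\mu\|_\infty,\|\nu\|_\infty<r_1/k$.

  Let $j=k-\sigma m/2$. Let $(\lambda,v)$ be the corresponding eigenpair of
  $a(\mu^\tau,\nu^\tau)$ given by Lemma \ref{lem:est}, and let
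  $y=S_{\mu^\tau}v$. It is holomorphic in $\epsilon$. Since
  $F_kv=e^{t\lambda/2}\mathbf 1_Oe^{-\tau P/2}y$ and $\re\lambda\geq k-m$, on
  the polydisc we have
  \begin{equation}\label{eq:ybound}
    \|\mathbf 1_Oe^{-\tau P/2}y\|\leq2e^{-(\tau+\delta)k/2+tm/2}.
  \end{equation}

  \emph{Step 2: one Taylor coefficient of $y$.} Write $\equiv$ for equality
  of Taylor series in $\epsilon$ modulo the squares of the variables. By
  \eqref{eq:Bh} and the disjointness of supports, for $s\in\Q_0$,
  \[
    (\partial_{\bar z}-\mu^\tau\nabla_z)(1+\epsilon_0B_0)s\equiv0 .
  \]
  Applying $\db^{-1}$ gives
  $(1+\epsilon_0B_0)s\equiv S_{\mu^\tau}\Pi_0(1+\epsilon_0B_0)s$. The same
  holds, in the variables $\bar\epsilon_i$, for $1+\sum_I\bar\epsilon_iB_i$ and
  $S_{\nu^\tau}$. Hence $y\equiv(1+\epsilon_0B_0)x$ for a $\Q_0$-valued
  polynomial $x$ with constant term $e_j$. The eigenvalue equation
  $(R-\lambda)y\perp\Q_{\nu^\tau}$ becomes
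  \[
    \Pi_0\Big(1+\sum_{i\in I}\epsilon_iB_i^*\Big)(R-\lambda)
    (1+\epsilon_0B_0)x\equiv0 .
  \]

  The problem is equivariant under rotations. So the coefficient of
  $\epsilon_0^n\prod_{i\in I'}\epsilon_i$ in $x$, for $n\in\{0,1\}$ and
  $I'\subset I$, has weight $j+nm/2-|I'|m$. In $\lambda$, this coefficient
  vanishes unless $nm/2=|I'|m$, which only happens for the constant term.
  Thus $\lambda\equiv\lambda_j$. Also $B_i^*(R-\lambda_j)B_0=0$, since $R$ is
  local. We arrive at the recursion
  \[
    (\lambda_j-\hat R)x\equiv\epsilon_0\Pi_0(R-\lambda_j)B_0x
    +\sum_{i\in I}\epsilon_i\Pi_0B_i^*(R-\lambda_j)x .
  \]
  If $\sigma=1$, then $(R-\lambda_j)e_j=0$. In that case the part of $x$ free
  of $\epsilon_0$ is $e_j$, and the coefficient of $\epsilon_0$ is
  $-\langle B_0e_j,e_k\rangle e_k$.

  In both cases, the coefficient of the product of all the variables is the
  same in $y$ as in $x$. It equals $b\,e_{i_0m}$, where
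  \begin{equation}\label{eq:b}
    b=b_0\sum_{\pi\in\mathfrak S(I)}\ \prod_{l\in I}
    \frac{\big\langle(R-\lambda_j)e_{lm},B_{\pi(l)}e_{(l-1)m}\big\rangle}
    {\lambda_j-\lambda_{(l-1)m}},
  \end{equation}
  with $b_0=1$ if $\sigma=0$ and $b_0=-\langle B_0e_j,e_k\rangle$ if $\sigma=1$.

  \emph{Step 3: the size of $b$.} Let
  $D(a|\xi)=a\log\frac a\xi+(1-a)\log\frac{1-a}{1-\xi}$. By \eqref{eq:ej} and
  Stirling's formula, on the support of $h_i$,
  \[
    |e_{(l-1)m}|\,|e_{lm}|=e^{-k\Lambda_l(\xi_i)+O(\log k)},\qquad
    \Lambda_l(\xi)=\tfrac12D(\tfrac{l-1}q|\xi)+\tfrac12D(\tfrac lq|\xi).
  \]
  Up to a constant, $\Lambda_l(\xi)=-\xi_l\log\xi-(1-\xi_l)\log(1-\xi)$. So it
  has a strict minimum at $\xi_l$.

  We have $(R-\lambda_j)e_{lm}=ge_{lm}$, where $g=kf-\lambda_k$ if $\sigma=0$
  and $g=lm-j$ if $\sigma=1$. By \eqref{eq:matrix}, the factor of index $l$
  in \eqref{eq:b} is at most $e^{-k\Lambda_l(\xi_{\pi(l)})+O(\log k)}$ in
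  modulus. If $\pi(l)=l$, this is also a lower bound. Indeed, on the support
  of $h_l$, the quantities $|g|$, $kf-(l-1)m$ and $lm-kf$ are positive and of
  order $k$, while $|g'|\leq k$. So the bracket in \eqref{eq:matrix} has
  constant sign and is of order $k^3$.

  It follows that the term $\pi=\mathrm{id}$ is exponentially larger than all
  the others. From $D(a|\xi)\leq(a-\xi)^2/(\xi(1-\xi))$ we get
  \[
    \sum_{l\in I}\Lambda_l(\xi_l)\leq\frac1{4q^2}\sum_{l=1}^q
    \Big(\frac1{\xi_l}+\frac1{1-\xi_l}\Big)\leq C_0\frac{\log q}{q}
  \]
  for an absolute constant $C_0$. The same computation at $\xi_0$, with $g=1$,
  gives $|b_0|\geq e^{-k/q+O(\log k)}$. Therefore
  \begin{equation}\label{eq:blower}
    |b|\geq e^{-k(1+C_0\log q)/q+O(\log k)}.
  \end{equation}

  \emph{Step 4: conclusion.} The norm $\|\mathbf 1_Oe_{i_0m}\|$ is bounded
  below, because $|e_{i_0m}|^2$ is rotation-invariant and concentrates on
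  $\{f=i_0/q\}$. There are at most $q-i_0+1$ variables. So Cauchy's
  inequality, applied to \eqref{eq:ybound}, gives
  \[
    |b|\,e^{-\tau i_0m/2}\,e^{-\tau(q-i_0+1)m/2}
    \leq e^{-(\tau+\delta)k/2+tm/2+O(\log k)}.
  \]
  That is, $|b|\leq e^{-\delta k/2+(t+\tau)k/(2q)+O(\log k)}$. For $q$ large this
  contradicts \eqref{eq:blower}.
\end{proof}

We now return to the actual Cauchy data, which correspond to $\nu=\mu$.

\begin{prop}\label{prop:generic}
  For $\mu$ in a dense $G_\delta$ subset of $\mathcal U$,
  \[
    \limsup_{k\to\infty}\tfrac2k\log\|F_k(\mu,\mu)\|=t-\tau.
  \]
\end{prop}

\begin{proof}
  By \eqref{eq:apriori} and Baire's theorem, it is enough to prove that the
  closed sets
  \[
    \mathcal Z_n=\{\mu\in\mathcal U:\ \|F_k(\mu,\mu)\|\leq e^{(t-\tau-1/n)k/2}
    \text{ for all }k\geq n\}
  \]
  have empty interior. Suppose that $\mu^\circ+\mathcal V\subset\mathcal Z_n$,
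  where $\mathcal V$ is a $C^r$ ball of $\mathcal X$ centred at $0$. The
  function $u_k=\frac2k\log\|F_k\|-(t-\tau)$ is plurisubharmonic in
  $(\mu,\bar\nu)$, and $u_k\leq O(k^{-1/2})$ on $\mathcal U^2$. We apply the
  two-constants theorem twice.

  For $\alpha,\alpha'\in\frac14\mathcal V$, the function
  \[
    \zeta\mapsto u_k(\mu^\circ+\alpha+\zeta\alpha',\ \mu^\circ+\alpha+\bar\zeta\alpha')
  \]
  is subharmonic on $|\zeta|<2$, and at most $-1/n$ for real $\zeta$.
  Evaluating at $\zeta=i$, we find $\delta_1>0$ such that $u_k\leq-\delta_1$ on
  $(\mu^\circ+\frac14\mathcal V)^2$ for large $k$.

  Next, let $c>0$ be small and $\alpha,\alpha'\in c\mathcal V$. The function
  $\zeta\mapsto u_k(\alpha+\zeta\mu^\circ,\alpha'+\bar\zeta\mu^\circ)$ is
  subharmonic on $|\zeta|<1+2c$, and at most $-\delta_1$ on $|\zeta-1|\leq c$.
  Evaluating at $\zeta=0$, we find $\delta>0$ such that $u_k\leq-\delta$ on
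  $(c\mathcal V)^2$ for large $k$. This contradicts Proposition
  \ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
  Choose $\mu\in\mathcal U$ satisfying Proposition \ref{prop:generic} for both
  values of $\sigma$, all rational $t>\tau$, and all $O$ in a countable basis
  of the topology. Take the data $(J_{\mu^\tau},\omega_0,f)$, and let $\phi$ be
  the geodesic of Proposition \ref{prop:rays}.

  On $[0,\tau]$, $\phi_k$ converges uniformly to $\phi$. This is Theorem
  \ref{thm:conv} if $\tau>0$, and the Bergman kernel expansion if $\tau=0$.
  Since $\partial_t\phi_k\leq k^{-1}\|A_k\|\leq1+O(k^{-1})$, we get
  $\phi_\infty(t)\leq\phi(\tau)+t-\tau$ for $t\geq\tau$.

  For the lower bound, let $s\in\Q_{\mu^\tau}$. By the definition of $\phi_k$,
  $|e^{tA_k/2}s|^2\leq ke^{k\phi_k(t)}\|s\|^2$ pointwise. By Remark
  \ref{rem:repair}, $e^{-\tau P/2}=U_\tau$ on $\Q_{\mu^\tau}$, and
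  $|U_\tau s|^2=(|s|^2e^{-k\phi(\tau)})\circ\kappa_\tau$. Hence
  \[
    \|F_k(\mu,\mu)\|^2\leq Ck\,\sup_{\kappa_\tau(O)}e^{k(\phi_k(t)-\phi(\tau))}.
  \]
  So for every $l$, the supremum of $\sup_{k\geq l}\phi_k(t)-\phi(\tau)$ on any
  non-empty open set is at least $t-\tau$. After upper semicontinuous
  regularisation, $\phi_\infty(t)\geq\phi(\tau)+t-\tau$ everywhere. This
  extends from rational to real $t$ by continuity. As $\max f=1$, we have
  proved \eqref{eq:formula}.
\end{proof}

\subsection{Real-analytic data}

Let $w=z/(1+|z|^2)$. It is a real-analytic function on $S^2$, with
$|w|^2=f(1-f)\leq\frac14$. For $m\geq2$, direct computation gives
\begin{equation}\label{eq:wm}
  \mu_{w^m}=m(m-1)z^2w^m,\quad
  B_{w^m}e_0=kw^m\Big(1+\frac{mf}{1-f}\Big)e_0,\quad
  B_{w^m}e_k=k(1-m)w^me_k .
\end{equation}
The Beltrami differential
\[
  \mu_*=\sum_{m\geq2}z^2w^m=\frac{z^2w^2}{1-w}
\]
belongs to $\mathcal X$, and $\|\mu_*\|_\infty\leq2$. Fix $\tau>0$. For real
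$\eta$ with $|\eta|<r_0/2$, consider the data $(J_{\eta\mu_*^\tau},\omega_0,f)$.
The differential $\mu_*^\tau$ is real-analytic on $S^2$. By elliptic
regularity, so are the holomorphic coordinates of $J_{\eta\mu_*^\tau}$. The
data are therefore real-analytic.

\begin{prop}\label{prop:analytic}
  Let $T=\tau+3$. For some real $\eta$ with $|\eta|<r_0/2$, one has
  $\phi_\infty(T)>0$ at the point $z=0$.
\end{prop}

\begin{proof}
  For complex $|\eta|<r_0/2$ let
  $a(\eta)=a(\eta\mu_*^\tau,\bar\eta\mu_*^\tau)$, and let $\ell_k(\eta)$ be the
  linear form $\langle e^{Ta(\eta)/2}\,\cdot\,,e_0\rangle$ on $\Q_0$. It is
  holomorphic in $\eta$, with norm at most $e^{Ck}$.

  If $s\in\Q_{\eta\mu_*^\tau}$, its component of weight zero is
  $\langle s,e_0\rangle e_0$, and its other components vanish at $z=0$. Hence,
  for real $\eta$, $\|\ell_k(\eta)\|^2\leq Ce^{k\phi_k(T,0)}$.

  Suppose that the proposition is false. Then the uniformly bounded
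  subharmonic functions $u_k=\frac1k\log^+\|\ell_k\|$ tend to $0$ at each real
  point. Harmonic majorisation in the two half-discs and dominated
  convergence give $\limsup_ku_k(\eta)\leq C|\operatorname{Im}\eta|$ near $0$.
  Poisson's formula on the circle of radius $2r$ then gives
  $\limsup_k\sup_{|\eta|\leq r}u_k\leq Cr$ for small $r$. In particular,
  $\|\ell_k\|\leq e^{o(k)}$ on $|\eta|<r_1/(2k)$.

  On this disc, apply $\ell_k$ to the eigenvector $v(\eta)$ of Lemma
  \ref{lem:est} with $j=k$. We get
  $|\langle v(\eta),e_0\rangle|\leq e^{-Tk/2+o(k)}$. By Cauchy's inequality, the
  first two Taylor coefficients $v_1,v_2$ of $\langle v(\eta),e_0\rangle$
  satisfy the same bound.

  We compute them by perturbation theory. On $\Q_0$, \eqref{eq:Bh} and
  \eqref{eq:wm} give
  \[
    K:=K_{\mu_*^\tau}=\sum_{m\geq2}e^{-\tau m/2}K_m,\qquad
    K_m=\frac{(1-\Pi_0)B_{w^m}}{m(m-1)} .
  \]

  If $\sigma=0$, \eqref{eq:a} gives
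  $a(\eta)=\hat R+\eta(K^*R+\Pi_0RK)+O(\eta^2)$. Considering weights,
  \[
    v_1=\frac{e^{-\tau k/2}\langle Re_k,K_ke_0\rangle}{\lambda_k-\lambda_0}
    =\frac{(k+1)e^{-\tau k/2}}{(k-1)(\lambda_k-\lambda_0)}
    \int_0^1(kf-\lambda_k)\Big(1+\frac{kf}{1-f}\Big)f^k(1-f)^k\,\dd f .
  \]
  Laplace's method at $f=\frac12$ gives $|v_1|=e^{-\tau k/2}4^{-k}e^{O(\log k)}$.

  If $\sigma=1$, then $R=P$ preserves $\Q_0^\perp$, and
  $a(\eta)=P+\eta^2K^*(PK-KP)+O(\eta^3)$. Therefore
  \[
    v_2=\frac1k\sum_{m\geq2}m\,e^{-\tau(k+2m)/2}\langle K_me_k,K_{k+m}e_0\rangle .
  \]
  The projector $\Pi_0$ annihilates the weight $k+m$. So the scalar product
  in this sum equals
  \[
    -\frac{k^2(k+1)}{m(k+m)(k+m-1)}\int_0^1\Big(1+\frac{(k+m)f}{1-f}\Big)
    \big(f(1-f)\big)^{k+m}\,\dd f .
  \]
  All terms are negative, and the term $m=2$ gives
  $|v_2|\geq e^{-\tau k/2}4^{-k}e^{O(\log k)}$.

  In both cases we conclude that $T\leq\tau+2\log4$. This is false, since
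  $2\log4<3$.
\end{proof}

The point $z=0$ is a critical point of $f$, so it is fixed by $\kappa_t$, and
the geodesic satisfies $\phi(t,0)=tf(0)=0$. Thus $\phi_\infty(T)\neq\phi(T)$. It
remains to exclude that $\phi_\infty$ is another, weak, solution. We use two
facts about bounded $\omega_0$-subharmonic functions. Let $\mathcal P(u_0,u_1)$
be the largest such function below $\min(u_0,u_1)$.
\begin{itemize}
\item If $u(t)$, $0\leq t\leq T$, is a bounded solution of the HCMA, Lipschitz
  in $t$, then
  $\inf_t(u(t)-\lambda t)=\mathcal P(u(0),u(T)-\lambda T)$ for every
  $\lambda\in\R$ \cite{DR}. One inequality is Kiselman's minimum principle,
  and the other is the comparison principle.
\item If $v=\mathcal P(u_0,u_1)$, then
  $\omega_v\leq\mathbf 1_{\{v=u_0\}}\omega_{u_0}+\mathbf 1_{\{v=u_1\}}\omega_{u_1}$
  \cite[Lemma 3.7]{DDL}.
\end{itemize}

\begin{lem}\label{lem:weak}
  If $\phi_\infty$ solves the HCMA on $[0,T]$, then $\phi_\infty(T)=0$ at $z=0$.
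\end{lem}

\begin{proof}
  By Theorem \ref{thm:conv}, $\phi_\infty=\phi$ on $[0,\tau]$. By convexity in
  $t$, $\phi_\infty(t)\geq tf\geq0$. Let $u=\phi_\infty(T)$. For $0<\lambda<1$, let
  $D=\{f\leq\lambda\}$ and
  \[
    v=\inf_{0\leq t\leq T}(\phi_\infty(t)-\lambda t)=\mathcal P(0,u-\lambda T).
  \]
  Then $-\lambda T\leq v\leq0$, and $\{v=0\}=\{f\geq\lambda\}$. In particular
  $\omega_v=\omega_0$ outside $D$, so $\omega_v(D)=2\pi\lambda$. The set
  $D\cap\{v=0\}$ is a circle, which is $\omega_0$-negligible. By the second fact
  above, $u=v+\lambda T\leq\lambda T$ holds $\omega_v$-almost everywhere on $D$.
  Integrating by parts,
  \[
    2\pi\lambda^2T\geq\int_Du\,\omega_v
    =\int_Du\,\omega_0+\int_Mv\,(\omega_u-\omega_0)
    \geq\int_Du\,\omega_0-\lambda T\,\omega_u(D).
  \]
  Since $u$ is bounded, $\omega_u$ has no atoms. Hence
  $\lambda^{-1}\int_Du\,\omega_0\to0$ as $\lambda\to0$. Now $u\geq0$, and $D$
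  contains a holomorphic coordinate disc centred at $0$ of radius $c\sqrt\lambda$.
  The submean inequality gives
  $u(0)\leq C\lambda^{-1}\int_Du\,\omega_0+C\lambda$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
  Take $\tau=3/\varepsilon$, and $\eta$ as in Proposition \ref{prop:analytic}. By
  Proposition \ref{prop:rays}, the geodesic exists on $[-\tau,+\infty)$. We have
  seen that $\phi_\infty(\tau+3)\neq\phi(\tau+3)$, and Lemma \ref{lem:weak} gives
  $T^Q\leq\tau+3$. Replacing $f$ by $\tau f$ divides all times by $\tau$, which
  concludes the proof.
\end{proof}

\end{document}
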